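# A short proof of the Trudinger–Wang Harnack inequality by conformal capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trudinger and Wang proved that, on a closed manifold not conformal to the round sphere, the $k$-admissible conformal metrics with $k>n/2$ satisfy a uniform Harnack inequality and are compact modulo scaling. We give a short proof, with the sharp exponent $2-n/k$, from textbook results. For a degenerate limit of admissible metrics, the logarithm of the distance function is $n$-superharmonic in the smooth background metric. A single test function shows that the limit has one singular point and that this logarithm is $n$-harmonic. Smoothness and flatness of the limit follow.

## 1. Introduction

Let $(M,g_0)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge3$, with distance $d$. The Schouten tensor of a metric $g$ is
$$A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}\,g\Big).$$
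A $C^2$ metric $g=\chi g_0$ is *$k$-admissible* if the eigenvalues of $A_g$ lie everywhere in Gårding's convex cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

As in [TW], we also allow weak limits. Let $\mathcal A_k$ be the set of almost everywhere limits of $k$-admissible factors $\chi$. We identify functions that agree almost everywhere, and exclude the trivial limits $0$ and $\infty$.

**Theorem A** (Trudinger–Wang [TW]). *Suppose that $(M,g_0)$ is not conformally diffeomorphic to the round sphere, and let $n/2<k\le n$. Then every $\chi\in\mathcal A_k$ is positive and continuous, and*
$$\frac{\chi(x)}{\chi(z)}\le\exp\big(C\,d(x,z)^{2-n/k}\big)\qquad(x,z\in M),\tag{1}$$
*where $C$ depends only on $(M,g_0)$. The set $\{\chi\in\mathcal A_k:\max\chi=1\}$ is compact in $C^0(M)$.*

The normalization, implicit in [TW], is needed because admissibility is invariant under scaling.

### Previous proofs

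Admissible metrics with $k>n/2$ have positive Ricci curvature [GVW]. Gursky and Viaclovsky [GV2] introduced the strategy of showing, by volume comparison, that a degenerating sequence $u_j^{-2}g_0$ converges to Euclidean space. They treated solutions of the $\sigma_k$ equation. Trudinger and Wang treated all admissible metrics. After a Hölder estimate, their proof has two hard parts.

1. **Asymptotics.** The zeros of the limit $u$ are isolated, and $u=(c+o(1))\,d(p,\cdot)^2$ at each zero $p$. This uses conformal normal coordinates, differential inequalities for a radial envelope, and a blow-up. The expansion gives equality in the Bishop–Gromov inequality.
2. **Regularity.** The limit is smooth. This uses B. Guan's solution of the Dirichlet problem for the $\sigma_k$ equation, a gluing lemma, the Guan–Wang interior second derivative estimates, and a volume expansion for $C^{1,1}$ metrics.

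Li and Nguyen [LN1] extended compactness of solutions to $k=n/2$. They too establish exact asymptotics, and they refer to [TW] for regularity.

In [LN3] they proved a Bishop–Gromov theorem, with rigidity, for continuous conformal metrics. Its proof uses two regularizations, the Petersen–Wei comparison theory for integral curvature bounds, and $n$-harmonic regularity. This theorem can replace part 2, but part 1 is still needed to apply it. That combination is the most economical earlier route to Theorem A known to me.

### What is new

We replace both parts by a direct proof of the following statement. It assumes only a one-sided bound on $u$, and nothing about the size of the zero set.

**Theorem 1.** *Let $g_j=u_j^{-2}g_0$ be smooth metrics on $M$ with $\mathrm{Ric}_{g_j}\ge0$, and let $u_j\to u\not\equiv0$ uniformly. Suppose that $Z=\{u=0\}$ is nonempty and that*
$$u(x)\le C\,d(x,Z)^2\qquad(x\in M).\tag{2}$$
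*Then $Z$ is a single point, $u$ is smooth on $M\setminus Z$, and $(M\setminus Z,u^{-2}g_0)$ is isometric to $\mathbb R^n$. Moreover, $(M,g_0)$ is conformally diffeomorphic to the round sphere.*

The idea is to measure the end of the limit by conformal capacity instead of volume. Capacity can be computed in the smooth metric $g_0$. It depends only logarithmically on radii, so the constant in (2) disappears from the leading term and no expansion of $u$ is needed. The proof uses no blow-up, no existence or regularity theory for fully nonlinear equations, and no rigidity theorem for nonsmooth metrics.

Several ingredients are borrowed.

- The power of $u$ used in Lemma 3 comes from [GV1, §3]. The Euclidean form of that lemma is in [GV1] and [LN2], and the barrier method is that of [TW].
- Lemma 4 is the classical length–area estimate for conformal capacity, in the tradition of Loewner and Gehring.
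- The use of the $n$-Laplacian to recover smoothness of a conformal factor appears in [LN3], where it is applied to an isometry that has already been constructed.
- Ma and Qing [MQ] use a different link between Ricci curvature and the $n$-Laplacian, applied to the logarithm of a conformal factor on $\mathbb R^n$.

### Notation and standard tools

Norms, traces, derivatives, balls and integrals refer to $g_0$ unless marked otherwise. We write $\omega$ for the area of the unit sphere $S^{n-1}$. Besides the Poincaré inequality, we use three classical facts.

**(F1) Comparison for smooth metrics** [SY, Ch. I], [C]. Let $g$ be smooth and complete with $\mathrm{Ric}_g\ge0$, and let $\rho$ be the distance from a point $y$. Then $\Delta_g\rho\le(n-1)/\rho$ weakly away from $y$. Equivalently,
$$\int\rho^{1-n}\langle d\rho,d\varphi\rangle_g\,dV_g\ge0$$
for all Lipschitz $\varphi\ge0$ with compact support not containing $y$. If every ball $\{\rho<t\}$ has volume $\omega t^n/n$, the manifold is isometric to $\mathbb R^n$.

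**(F2) Elliptic regularity.** A locally Lipschitz weak solution of $\operatorname{div}(|\nabla h|^{n-2}\nabla h)=0$ is smooth if $|\nabla h|$ is locally bounded away from zero almost everywhere.

This is the uniformly elliptic case, and we recall the argument. In a chart the equation reads $\operatorname{div}a(x,Dh)=0$, with $a_\xi(x,\xi)\ge c|\xi|^{n-2}I$. A difference quotient $q=(h(\cdot+\tau e)-h)/\tau$ solves $\operatorname{div}(B\,Dq+b)=0$, where
$$B=\int_0^1a_\xi\big(x,(1-t)Dh(x)+tDh(x+\tau e)\big)\,dt.$$
Here $q,b,B$ are bounded and $B$ is elliptic, uniformly in $\tau$. The De Giorgi–Nash estimate gives $h\in C^{1,\beta}$. Schauder estimates then give $C^{2,\beta}$ and $C^\infty$ [GT, Theorems 8.24, 8.32, 6.17].

**(F3) The Weyl–Schouten and Liouville theorems** [KP]. A smooth metric is locally conformally flat if and only if its Weyl tensor (its Cotton tensor if $n=3$) vanishes. A smooth conformal map from a connected open subset of $\mathbb R^n$, $n\ge3$, to $S^n$ is the restriction of a Möbius transformation.

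## 2. The Hölder estimate

Fix $0\le\theta<1$ and put $\alpha=1-\theta$. For a symmetric 2-tensor $S$ and a unit vector $e$, let
$$P_e(S)=S(e,e)+\frac{\theta}{n-1}\big(\operatorname{tr}S-S(e,e)\big).$$
This is linear and monotone in $S$. The only curvature condition we use is
$$P_e(A_g)\ge0\quad\text{for every unit vector }e.\tag{P}$$
Equivalently, $A_g+\delta(\operatorname{tr}A_g)g_0\ge0$, where $\delta=\frac{\theta}{n-1-\theta}<\frac1{n-2}$.

**Lemma 2** (cf. [GVW]). *A $k$-admissible metric with $k>n/2$ satisfies (P) with $\theta=(n-k)/k$, so that $\alpha=2-n/k$. Condition (P) implies $\mathrm{Ric}_g\ge0$.*

*Proof.* Let $a$ be the least eigenvalue of $A_g$ and $b$ the mean of the others. Then $b\ge\frac1n\operatorname{tr}A_g>0$. Since $\Gamma_k$ is convex and symmetric, it contains $(a,b,\dots,b)$. Hence
$$0<\sigma_k(a,b,\dots,b)=\binom{n-1}{k-1}b^{k-1}(a+\theta b),$$
and $\min_eP_e(A_g)=a+\theta b>0$.

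Summing (P) over an orthonormal basis gives $\operatorname{tr}A_g\ge0$. Therefore
$$\mathrm{Ric}_g=(n-2)A_g+(\operatorname{tr}A_g)g_0\ge\big(1-(n-2)\delta\big)(\operatorname{tr}A_g)g_0\ge0.\qquad\square$$

**Lemma 3.** *There is $K=K(M,g_0,\theta)$ such that, if $g=u^{-2}g_0$ satisfies (P) and $\max u=1$, then $f=u^{\alpha/2}$ satisfies*
$$|f(x)-f(z)|\le K\,d(x,z)^\alpha\qquad(x,z\in M).$$

*Proof.* With $w=\log u$ we have
$$A_g=A_{g_0}+\nabla^2w+dw\otimes dw-\tfrac12|\nabla w|^2g_0,\qquad 
\nabla^2f=\tfrac\alpha2f\big(\nabla^2w+\tfrac\alpha2\,dw\otimes dw\big).$$
Suppose that $\nabla f$ is a multiple of the unit vector $e$. Then $P_e(dw\otimes dw)=|\nabla w|^2$. Since $P_e(g_0)=1+\theta=2-\alpha$, we get
$$P_e(\nabla^2f)=\tfrac\alpha2f\big(P_e(A_g)-P_e(A_{g_0})\big)\ge-C_0,\tag{3}$$
with $C_0$ independent of $u$.

Let $r=d(z,\cdot)$ and $\phi(r)=r^\alpha-r^2$. Since $\Delta r=(n-1)/r+O(r)$,
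$$P_{\nabla r}\big(\nabla^2\phi(r)\big)=\phi''+\frac\theta{n-1}\phi'\Delta r=-2-2\theta+O(r^\alpha)\le-1$$
for $0<r\le r_0$. Here $r_0<1$ is less than the injectivity radius and independent of $z$.

Take $K>\max\{C_0,1/\phi(r_0)\}$. The function $f-f(z)-K\phi(r)$ is nonpositive at $z$ and on $\partial B(z,r_0)$. At a positive interior maximum, $\nabla f$ would be a multiple of $\nabla r$ and $\nabla^2f\le K\nabla^2\phi(r)$. Then (3) would give $-C_0\le-K$, which is false.

So $f-f(z)\le Kr^\alpha$ in $B(z,r_0)$. Outside this ball, $f-f(z)\le1\le Kr^\alpha$. $\square$

## 3. The capacity of small balls

**Lemma 4.** *Fix a nonempty open set $U\subset M$ and distinct points $p_1,\dots,p_m$. If $H$ is Lipschitz on $M$, with $H=0$ on $U$ and $H=1$ on each $B(p_i,\varepsilon)$, then*
$$\int_M|\nabla H|^n\ge\big(m\omega-o(1)\big)\,|\log\varepsilon|^{1-n}\qquad(\varepsilon\to0),$$
*where $o(1)$ does not depend on $H$.*

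*Proof.* Take disjoint normal balls $B(p_i,r_0)$. In polar coordinates $dV=J\,dr\,d\xi$, with $J=r^{n-1}(1+O(r))$. Put $\zeta=1-(r/r_0)^n$. Along almost every radius,
$$1=-\int_0^{r_0}\partial_r(\zeta H)\,dr\le\int_\varepsilon^{r_0}|\nabla H|\,dr+C\int_0^{r_0}|H|\,J\,dr.$$
Integrate over $\xi\in S^{n-1}$, sum over $i$, and apply Hölder's inequality:
$$m\omega\le\|\nabla H\|_{L^n}\Big(\sum_i\int_{S^{n-1}}\int_\varepsilon^{r_0}J^{-\frac1{n-1}}\,dr\,d\xi\Big)^{\frac{n-1}n}+C\|H\|_{L^1}.$$
The sum equals $m\omega|\log\varepsilon|+O(1)$. Since $H=0$ on $U$, the Poincaré inequality gives $\|H\|_{L^1}\le C\|\nabla H\|_{L^n}$. Thus
$$m\omega\le(1+o(1))\,\big(m\omega|\log\varepsilon|\big)^{\frac{n-1}n}\|\nabla H\|_{L^n}.\qquad\square$$

## 4. Proof of Theorem 1

Let $\Omega$ be a component of $\{u>0\}$, with the continuous metric $g=u^{-2}g_0$. Fix $y\in\Omega$. For $x\in\Omega$, let $\rho(x)$ be the infimum of the $g$-lengths of curves in $\Omega$ from $y$ to $x$. Put $\rho=\infty$ outside $\Omega$, and let
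$$h=\log\rho.$$
Constants may depend on $u$ and $y$.

### Step 1. The function $h$ is $n$-superharmonic

By (2), the functions $1/d(p,\cdot)$, $p\in Z$, are uniformly Lipschitz with respect to $g$-length. Hence
$$\frac1{d(x,Z)}\le C_1\big(1+\rho(x)\big).\tag{4}$$
As $\partial\Omega\subset Z$, each set $Q_R=\{\rho\le R\}$ is a compact subset of $\Omega$.

The function $\rho$ is locally Lipschitz in $\Omega$, and
$$|\nabla\rho|=1/u\quad\text{almost everywhere in }\Omega.\tag{5}$$
Indeed, "$\le$" follows from the continuity of $u$. For "$\ge$", let $x\ne y$ and let $s$ be small. Every curve from $y$ to $x$ crosses $\partial B(x,s)$, so $\min_{\partial B(x,s)}\rho\le\rho(x)-s/u(x)+o(s)$.

Let $\rho_j$ be the $g_j$-distance from $y$ in $M$. On $Q_R$ we have $u_j/u\to1$ uniformly. If $\rho(x)<R$, then nearly $g$-minimizing curves from $y$ to $x$ stay in $Q_R$. On the other hand, any curve from $y$ that leaves $Q_R$ first covers $g$-length at least $R$ inside $Q_R$. Therefore $\rho_j\to\rho$ uniformly on $\{\rho<R\}$. Since $|\nabla\rho_j|=1/u_j$ is locally uniformly bounded, $\nabla\rho_j\to\nabla\rho$ weakly in $L^2_{\rm loc}(\Omega)$.

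Call $\varphi$ a *test function* if it is Lipschitz with compact support in $\Omega\setminus\{y\}$. For a test function $\varphi\ge0$, (F1) applied to $g_j$ reads
$$\int u_j^{2-n}\rho_j^{1-n}\langle\nabla\rho_j,\nabla\varphi\rangle\ge0.$$
This expression is linear in $\nabla\rho_j$, so it passes to the limit. By (5), $u^{2-n}\rho^{1-n}\nabla\rho=|\nabla h|^{n-2}\nabla h$. We conclude that
$$\Lambda(\varphi):=\int|\nabla h|^{n-2}\langle\nabla h,\nabla\varphi\rangle\ge0\quad\text{for all test functions }\varphi\ge0.\tag{6}$$

### Step 2. The set $Z$ is a point and $h$ is $n$-harmonic

For large $T$, take the test function $\varphi_T=\max\{0,1-|h|/T\}$. Then
$$\Lambda(\varphi_T)=\frac1T\int_{\{-T<h<0\}}|\nabla h|^n-\frac1T\int_{\{0<h<T\}}|\nabla h|^n.\tag{7}$$

For the first term, let $r=d(y,\cdot)$. Continuity of $u$ gives $u\rho=(1+o(1))r$ as $r\to0$. Thus $h=\log r+O(1)$ and $|\nabla h|=(1+o(1))/r$ near $y$. Integrating in polar coordinates, we see that the first term in (7) tends to $\omega$ as $T\to\infty$.

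For the second term, choose any $m\ge1$ distinct points $p_1,\dots,p_m\in Z$. The function
$$H=\min\{1,\max\{0,h/T\}\}$$
is Lipschitz on $M$ and vanishes on the fixed open set $\{\rho<1\}$. By (4), it equals $1$ on each $B(p_i,\varepsilon)$, where $\varepsilon=e^{-T}/(2C_1)$. Since $|\log\varepsilon|=T+O(1)$, Lemma 4 gives
$$\frac1T\int_{\{0<h<T\}}|\nabla h|^n=T^{n-1}\int_M|\nabla H|^n\ge m\omega-o(1).$$

Combining these facts with (6) and (7),
$$0\le\Lambda(\varphi_T)\le(1-m)\,\omega+o(1).$$
Hence $m=1$. So $Z$ is a single point $p$, $\Omega=M\setminus\{p\}$, and $\Lambda(\varphi_T)\to0$.

Any test function $\varphi$ satisfies $|\varphi|\le2\|\varphi\|_\infty\varphi_T$ for all large $T$. By (6),
$$|\Lambda(\varphi)|\le2\|\varphi\|_\infty\Lambda(\varphi_T)\to0.$$
Thus, in the weak sense,
$$\operatorname{div}\big(|\nabla h|^{n-2}\nabla h\big)=0\quad\text{in }\Omega\setminus\{y\}.\tag{8}$$

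### Step 3. The limit is smooth and Euclidean

Since $|\nabla h|=1/(u\rho)$, (F2) shows that $h$ is smooth in $\Omega\setminus\{y\}$. So are $\rho$ and $u=1/|\nabla\rho|$. The point $y$ was arbitrary, so $g$ is smooth on all of $\Omega$. It is complete because the sets $Q_R$ are compact.

In the metric $g$, equation (8) says $\operatorname{div}_g(\rho^{1-n}\nabla^g\rho)=0$, that is,
$$\Delta_g\rho=\frac{n-1}\rho.\tag{9}$$
Along the $g$-geodesic from $y$ with unit initial vector $\xi$, the standard expansion is
$$\Delta_g\rho=\frac{n-1}\rho-\frac\rho3\,\mathrm{Ric}_g(\xi,\xi)+O(\rho^2).$$
So $\mathrm{Ric}_g$ vanishes at $y$, and hence everywhere.

By (9), $\Delta_g(\rho^2/2)=n$. The divergence theorem gives $nV(t)=tV'(t)$ for $V(t)=\mathrm{Vol}_g\{\rho<t\}$. Thus $V(t)/t^n$ is constant, equal to its limit $\omega/n$ at $t=0$. By (F1) there is a smooth isometry $\Phi:(\Omega,g)\to\mathbb R^n$.

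### Step 4. The manifold is conformal to the sphere

Setting $\Phi(p)=\infty$ gives a homeomorphism of one-point compactifications, $M\to\mathbb R^n\cup\{\infty\}=S^n$. It is a conformal diffeomorphism away from $p$.

The Weyl tensor of $g_0$ (the Cotton tensor if $n=3$) vanishes away from $p$, and so also at $p$. By (F3) there is a conformally flat coordinate ball about $p$, and on the punctured ball $\Phi$ agrees with a Möbius transformation. By continuity it agrees with it at $p$ too. Hence $\Phi:M\to S^n$ is a conformal diffeomorphism. $\square$

## 5. Proof of Theorem A

Assume that $(M,g_0)$ is not conformal to the round sphere. We claim that there is $c=c(M,g_0,\theta)>0$ such that $f=u^{\alpha/2}\ge c$ for every smooth metric $u^{-2}g_0$ satisfying (P) with $\max u=1$.

If not, take such $u_j$ with $\min u_j\to0$. By Lemma 3 and Arzelà–Ascoli, a subsequence converges uniformly to a function $u$ with $\max u=1$ and nonempty zero set $Z$. The estimate of Lemma 3 passes to the limit. Taking $z\in Z$ in it gives
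$$u(x)\le K^{2/\alpha}\,d(x,Z)^2.$$
By Lemma 2, the metrics $u_j^{-2}g_0$ have nonnegative Ricci curvature. Theorem 1 now contradicts our assumption on $M$, and the claim follows.

Since $\chi=u^{-2}=f^{-4/\alpha}$, Lemma 3 gives
$$|\log\chi(x)-\log\chi(z)|\le\frac{4K}{\alpha c}\,d(x,z)^\alpha.\tag{10}$$
This estimate is invariant under scaling of $\chi$. With $\theta=(n-k)/k$ it is (1) for smooth $k$-admissible metrics. There are finitely many $k$, so the constant can be taken to depend only on $(M,g_0)$.

Since $\Gamma_k$ is open, a $C^2$ admissible factor is a $C^2$ limit of smooth admissible factors, so it also satisfies (10). By (10), a sequence of admissible factors that converges almost everywhere to a nontrivial limit converges uniformly to a positive function satisfying (10). This proves (1) on $\mathcal A_k$.

It also shows that $\{\chi\in\mathcal A_k:\max\chi=1\}$ is the $C^0$ closure of the set of normalized admissible factors. This closure is compact by (10) and Arzelà–Ascoli. $\square$

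**Remark.** Estimate (10) was proved under (P) for every $\theta\in[0,1)$. It therefore also gives the extension stated in [TW] to the cones $\Sigma_\delta=\{\lambda:\lambda_i>-\delta\sum_j\lambda_j\text{ for all }i\}$, $0\le\delta<1/(n-2)$. The exponent is then $\alpha=\frac{1-(n-2)\delta}{1+\delta}$.

## 6. The companion results of [TW]

The existence result, Theorem C of [TW], is deduced there from Theorem A by a priori estimates and a degree argument. We do not change or repeat that deduction.

Theorem B of [TW] classifies the singular limits on $\mathbb R^n$. It is not needed above, but it follows quickly from the barrier of Lemma 3. We include it for completeness. The argument is essentially that of [TW] and [LN2].

**Theorem B.** *Let $\chi_j|dx|^2$ be $C^2$ metrics on $\mathbb R^n$ satisfying (P). Suppose that $\chi_j\to\chi$ almost everywhere, with $0<\chi<\infty$ on a set of positive measure. Then, up to a null set, either $\chi$ is locally $C^{0,\alpha}$, or $\chi=c|x-x_0|^{-4}$ for some $x_0$ and $c>0$.*

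*Proof.* The scalar curvatures are nonnegative, so $v_j=\chi_j^{(n-2)/4}$ is superharmonic. By the mean value inequality on large balls and Fatou's lemma, the $v_j$ are locally uniformly bounded away from zero. So the functions $f_j=\chi_j^{-\alpha/4}$ are locally uniformly bounded.

Now (3) holds with $C_0=0$. Using the barrier $r^\alpha-\varepsilon r^2$ and letting $\varepsilon\to0$, we obtain
$$f_j(x)-f_j(z)\le\Big(\frac{|x-z|}R\Big)^\alpha\max_{\partial B(z,R)}f_j\qquad(|x-z|\le R).\tag{11}$$
Hence $f_j$ converges locally uniformly to some $f\not\equiv0$ satisfying (11). If $f>0$ everywhere, the first alternative holds.

Otherwise, translate so that $f(0)=0$, and choose $R$ with $f\not\equiv0$ on $\partial B(0,R)$. The function $v=f^{-(n-2)/\alpha}=\lim v_j$ is positive, and superharmonic by Fatou's lemma. Put $a=R^{n-2}\min_{\partial B(0,R)}v$. Then $v\ge a|x|^{2-n}$ inside $B(0,R)$ by (11), and outside by the maximum principle. Equality holds somewhere on $\partial B(0,R)$, so the strong maximum principle gives $v\equiv a|x|^{2-n}$. $\square$
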